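\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\cc}{\mathrm c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Instability and generic nonexistence of relativistic plasma--vacuum interfaces crossed by the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract}:\quad
We study the free boundary problem for an ideal relativistic plasma surrounded by a vacuum in three spatial dimensions, without the customary assumption that the magnetic field is tangential to the interface. This is the situation of a magnetized star. We prove that for generic smooth initial data satisfying all constraints and compatibility conditions, no $C^{10}$ solution exists, on any time interval, near any point where the field crosses the interface. The equation of state is general, and no smallness, symmetry, or analyticity is assumed. Tangency is thus necessary for a local existence theory. The cause is the surface charge: every planar interface with nonzero normal magnetic field and nonzero charge is violently unstable. We derive this from the absence of surface waves by means of the Denjoy--Wolff theorem. The absence of surface waves also forces any nonlinear solution that exists to be as regular as its data. Testing against decaying modes and a Baire argument then give nonexistence.

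{\footnotesize\tableofcontents}}

\section{Introduction}

We ask whether an ideal relativistic plasma can be bounded by a vacuum when magnetic field lines pass through its surface. The speed of light is one and the metric is $g=\mathrm{diag}(-1,1,1,1)$. In the plasma region the equations of ideal relativistic magnetohydrodynamics (RMHD) read
\begin{equation}\label{RMHD}
\p_\mu(\rho u^\mu)=0,\qquad \p_\mu T_+^{\mu\nu}=0,\qquad \mathrm dF_+=0,\qquad F_+^{\mu\nu}u_\nu=0.
\end{equation}
Here $u=\varGamma(1,v)$ with $\varGamma=(1-|v|^2)^{-1/2}$. The field tensor has components $F_+^{0i}=E_i$ and $F_+^{ij}=\epsilon_{ijk}H_k$, so that $E=-v\times H$, and
\[
T_+=w\,u\otimes u+pg+T[F_+],\qquad
T[F]^{\mu\nu}:=F^{\mu\lambda}F^{\nu}{}_{\lambda}-\tfrac14g^{\mu\nu}F^{\lambda\kappa}F_{\lambda\kappa}.
\]
The density $\rho$ and the internal energy $\mathfrak e$ are smooth functions of the pressure and entropy $(p,S)$ in an open set $\mathcal U\subset\R^2$. They obey the Gibbs relation with positive temperature. We assume only that
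\begin{equation}\label{EOS}
\rho>0,\qquad 0<K<w,\qquad\text{where}\quad w:=\rho(1+\mathfrak e)+p,\quad K:=\rho\,\frac{\p p}{\p\rho}(\rho,S),
\end{equation}
so that the sound speed $\sqrt{K/w}$ lies in $(0,1)$. In the vacuum region the tensor $F_-$, with magnetic field $h$ and electric field $e$, satisfies Maxwell's equations
\begin{equation}\label{Max}
\mathrm dF_-=0,\qquad \p_\nu F_-^{\mu\nu}=0.
\end{equation}
The interface moves with the plasma. If $n$ is its unit spacetime normal, pointing into the plasma, then the conservation laws yield
\begin{equation}\label{RH}
u\cdot n=0,\qquad n\wedge(F_+-F_-)=0,\qquad (T_+-T[F_-])\,n=0 .
\end{equation}

The conditions \eqref{RH} are derived in \cite[Appendix B]{STW}. There, as in all the work on well-posedness of this problem that we know, the magnetic fields are then assumed tangential to the interface. Under that assumption {\sc Trakhinin} \cite{T12} obtained a basic linear estimate. {\sc Secchi--Trakhinin--Wang} \cite{STW} proved linear stability in 3D under a quantitative condition, and nonlinear existence in 2D. For the non-relativistic tangential problem see \cite{ST14}, and for zero vacuum field see \cite{TW21}. A normal electric field above a threshold destabilizes a planar tangential interface \cite{T12,MT14}, and for incompressible plasmas the threshold is known \cite{T20}.

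Tangency excludes a principal application of the relativistic model, since the field of a neutron star leaves the star through its surface. One might expect the non-tangential problem to be the better behaved. In non-relativistic MHD a transversal field is stabilizing, both for resistive plasma--vacuum interfaces with surface tension and for ideal contact discontinuities, as shown by {\sc Wang--Xin} \cite{WX21,WX24}. On the other hand, {\sc Goldreich--Julian} \cite{GJ} argued on physical grounds that a rotating magnetized neutron star cannot be surrounded by a vacuum, because the electric force on its surface charges exceeds gravity.

In this paper we settle the question of local solvability for non-tangential fields, in the negative. Every planar interface crossed by the field and carrying a charge, however small, is violently unstable (Theorem \ref{thm1}). For generic smooth compatible data, the nonlinear problem has no $C^{10}$ solution near any point where the field crosses the interface (Theorem \ref{thm2}). This may be read as a rigorous form of the Goldreich--Julian principle, with no threshold on the electric field and no need for rotation.

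Nonexistence for $C^\infty$ data is much stronger than linear instability or lack of continuous dependence (for the latter see, e.g., \cite{GT,LNT}). For general nonhyperbolic Cauchy problems in $d$ dimensions, {\sc M\'etivier} \cite{M05} showed that most $H^{s'}$ data have no $H^s$ solution when $s'<2s-d/2-1$. For incompressible planar vortex sheets, nonexistence follows from the analytic regularity proved by {\sc Lebeau} \cite{L02} and {\sc Wu} \cite{W06}. Our interior equations are hyperbolic and transport arbitrary smooth waves to the interface, so analytic regularity is not available.

The proof has three parts. First, where the field crosses the interface, \eqref{RH} forbids a surface current but allows a surface charge. The charge contributes a negative term to the energy of perturbations, as in the Tonks--Frenkel instability of a conducting liquid \cite{Tonks}. Magnetic tension cannot compensate for it, because the plasma may slide along the field lines. We show by an explicit computation that the linearized problem has no surface waves, for any values of the parameters. The unstable mode then appears as the fixed point of a holomorphic self-map of a half-plane.

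Second, the absence of surface waves makes the front small compared with the energy, up to lower-order terms. We combine this with the cancellation in the boundary flux found in \cite{STW} for tangential fields, which persists here. In spite of the ill-posedness, this yields an energy estimate modulo lower-order terms. Consequently, solutions bounded in $C^{10}$ are as regular as their data, with uniform bounds.

Third, a solution with such bounds must be almost orthogonal, for the indefinite energy, to rapidly decaying modes. A small concentrated perturbation of the initial pressure and velocity violates this condition, and Baire's theorem finishes the proof.

The paper is organized as follows. Section \ref{sec2} reduces the boundary conditions and states the results. Section \ref{sec3} contains the energy identity for the linearized problem. Theorem \ref{thm1} is proved in Section \ref{sec4} and Theorem \ref{thm2} in Section \ref{sec5}. Appendix \ref{appA} shows that charged data are dense.

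\section{Preliminaries and main results}\label{sec2}

\subsection{Boundary conditions for transversal fields}
A point of the interface is called \emph{transversal} if the normal component of $H$ is nonzero there. Since $u$ is tangent to the interface and $F_+u=0$, this says that the pull-back of $F_+$ to the interface is nonzero. The notion is therefore independent of the frame.

\begin{lemma}\label{lemBC}
At a transversal point, \eqref{RH} is equivalent to
\begin{equation}\label{BC}
u\cdot n=0,\qquad F_-=F_++\zeta\,u\wedge n,\qquad p=-\tfrac12\zeta^2,\qquad\text{where }\ \zeta:=-F_-^{\mu\nu}u_\mu n_\nu .
\end{equation}
\end{lemma}
\begin{proof}
Take a frame in which $u=(1,0,0,0)$ and $n=(0,1,0,0)$. Then $E=0$, and the second condition in \eqref{RH} means that $h_1=H_1$ and $e=(\zeta,0,0)$. The third becomes $H_1(H_i-h_i)=0$ for $i=2,3$, together with $2p+|H|^2=|h|^2-\zeta^2$. Since $H_1\ne0$, we get $h=H$.
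\end{proof}

The scalar $\zeta$ is the surface charge in the rest frame, up to sign. We call a transversal point \emph{charged} if $\zeta\neq0$.

\subsection{Reformulation in a fixed domain}
For $C^1$ solutions, \eqref{RMHD} is equivalent to $F_+u=0$ and
\begin{equation}\label{sys}
\begin{gathered}
w\,u\cdot\p u^\nu+(g^{\nu\mu}+u^\nu u^\mu)\p_\mu p=F_+^{\nu}{}_{\lambda}\,\p_\mu F_+^{\lambda\mu},\\
u\cdot\p p+K\,\p_\mu u^\mu=0,\qquad u\cdot\p S=0,\qquad \mathrm dF_+=0 .
\end{gathered}
\end{equation}
Our results are local, so we let the plasma occupy $x_1>\varphi(t,x')$, where $x'=(x_2,x_3)$, and replace $x_1$ by $x_1-\varphi$. Set
\[
(Z_\mu):=(\p_t,0,\p_2,\p_3),\qquad (N_\mu):=(-\p_t\varphi,1,-\p_2\varphi,-\p_3\varphi),\qquad \p_\mu^\varphi:=Z_\mu+N_\mu\p_1 .
\]
Then $n=N/|N|$, with the Minkowski length. Let $W$ stand for $(p,v,H,S)$ in $x_1>0$ and for $(h,e)$ in $x_1<0$. The problem becomes
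\begin{equation}\label{NP}
\left\{\begin{aligned}
&\mathbb L(W,\varphi):=\mathcal A^\mu(W)\p^\varphi_\mu W=0&&\text{for }\pm x_1>0,\\
&\text{conditions \eqref{RH}}&&\text{on }\Sigma:=\{x_1=0\},\\
&(W,\varphi)=(W_0,\varphi_0)&&\text{for }t=0 .
\end{aligned}\right.
\end{equation}
The operator $\mathbb L$ collects all of \eqref{sys} and \eqref{Max}, including the divergence constraints, so the matrices $\mathcal A^\mu$ are rectangular.

Near a transversal point we write \eqref{BC} as $\mathbb B(W,Z\varphi)=0$. The seven components of $\mathbb B$ are $u\cdot N$, $p+\zeta^2/2$, and five components of $F_--F_+$ complementary to $u\wedge n$. The differential $\mathbb B'$ is onto, as one sees by varying $v_1$, $p$, and $F_-$.

\subsection{Linear instability result}
Given $(W,\varphi)$ satisfying \eqref{BC}, the principal part of the linearized problem is
\begin{equation}\label{LP}
LV:=\mathcal A^\mu(W)\p_\mu^\varphi V=0\quad\text{for }\pm x_1>0,\qquad \mathbb B'(V,Z\psi)=0\quad\text{on }\Sigma .
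\end{equation}
For a \emph{planar state}, with $W$ constant on each side and $\varphi$ affine, this is the exact linearization.

\begin{theorem}\label{thm1}
Consider any planar state that is transversal and charged. For each $k\in\R^2\setminus\{0\}$ there is exactly one $\tau=\tau_+(k)$ with $\Re\tau>0$, and exactly one $\tau=\tau_-(k)$ with $\Re\tau<0$, for which \eqref{LP} has a nonzero solution
\begin{equation}\label{mode}
(V,\psi)=\mathrm e^{\tau t+\mathrm ik\cdot(x'-v't)}\big(\hat V(x_1),\hat\psi\big),\qquad \hat V\in L^2,\quad v':=(v_2,v_3).
\end{equation}
The functions $\tau_\pm$ are smooth and positively homogeneous of degree one. One can take $\hat\psi=1$, and then $\hat V$ is smooth in $k$ and decays exponentially in $x_1$.
\end{theorem}

\subsection{Nonlinear nonexistence result}
Fix $0<R_0\le\infty$ and consider data in the box $\{|x_i|<R_0\}$, smooth up to $\Sigma$ from each side, with $|v_0|<1$ and $(p_0,S_0)\in\mathcal U$. The RMHD equations can be solved for the time derivatives (they are symmetrizable hyperbolic \cite{FT}), and so can Maxwell's equations. Together with $u\cdot N=0$ they determine all time derivatives of $(W,\varphi)$ at $t=0$.

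\begin{definition}
The data are \emph{compatible} if they satisfy the divergence constraints for $H$, $h$, $e$, and if \eqref{RH} holds to infinite order at $t=0$. We denote by $\mathcal D$ the set of compatible data, with the topology of locally uniform convergence of all derivatives.
\end{definition}

The set $\mathcal D$ is a $G_\delta$ subset of a Fr\'echet space, hence completely metrizable. A \emph{local solution at} $x_*=(0,x_*')$ is a solution of \eqref{NP} in $\{0\le t<r,\ |x-x_*|<r\}$, for some $r>0$, with $\varphi\in C^{10}$ and with $W\in C^{10}$ up to $\Sigma$ from each side.

\begin{theorem}\label{thm2}
Assume \eqref{EOS}.
\begin{itemize}
\item[\rm(i)] There is a residual, and hence dense, set $\mathcal G\subset\mathcal D$ such that for data in $\mathcal G$ there is no local solution at any transversal point of the initial interface.
\item[\rm(ii)] Let $x_*$ be a transversal point for given data in $\mathcal D$, and let $\mathcal O$ be a neighborhood of $x_*$. Then these data are a limit of data in $\mathcal D$ that coincide with them outside $\mathcal O$ and have no local solution at $x_*$.
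\end{itemize}
\end{theorem}

\begin{remark}
No local existence theorem, with any loss of derivatives, can therefore hold on an open set of compatible data that contains data with a transversal point. The number $10$ has not been optimized.
\end{remark}

\begin{remark}
Part {\rm(ii)} applies to interfaces of any shape, and so to any bounded body whose field crosses its surface somewhere, as a dipole field does. For example, a ball at rest with $p=0$, $e=0$, and $H=h=\mathrm{const}\ne0$ is an exact solution. Some arbitrarily small smooth compatible perturbations of it have no $C^{10}$ evolution at all.
\end{remark}

\begin{remark}
If $p>0$ throughout $\mathcal U$, then Lemma \ref{lemBC} already excludes transversal points. The content of Theorem \ref{thm2} is for matter that admits $p\le0$ at positive density, such as the liquids of \cite{TW21}, self-bound stellar matter, and Chaplygin gases. We do not treat surface tension, a density vanishing at the interface, or the tangential 3D problem. The mechanism is absent from the 2D model of \cite{STW}, where $\zeta\equiv0$.
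\end{remark}

\subsection{Notation}
We write $Z^j$ for the collection of tangential derivatives $Z^\alpha$ with $|\alpha|=j$. The norm of $H^s(\Sigma)$ is $|\cdot|_s$, and that of $L^2(\R_{x_1};H^s(\R^3_{t,x'}))$ is $\|\cdot\|_s$. Derivatives and Sobolev norms of $W$ are taken separately on the two sides of $\Sigma$. The symbol $\cc$ denotes a generic smooth matrix function of $(W,Z\varphi)$ and of their derivatives up to order two.

\section{Structure of the linearized problem}\label{sec3}

\subsection{The rest frame}
A Lorentz transformation brings a transversal planar state to rest, with interface $x_1=0$. Its magnetic field is then the same vector $B$ on both sides, with $B_1\ne0$, and its vacuum electric field is $\zeta\mathbf n$, where $\mathbf n=(1,0,0)$. We denote the perturbations by $p,v,H,S,h,e$, and rescale $\psi$ by $1/|N|$. With $E=B\times v$, the plasma equations in \eqref{LP} become
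\begin{equation}\label{rest}
\begin{gathered}
w\p_tv+\nabla p=(\nabla\times H-\p_tE)\times B,\qquad \p_tp+K\nabla\cdot v=0,\\
\p_tH+\nabla\times E=0,\qquad\nabla\cdot H=0,\qquad \p_tS=0,
\end{gathered}
\end{equation}
and $(h,e)$ solves Maxwell's equations. Let $\sigma$ be the perturbation of $\zeta$. The boundary conditions are
\begin{gather}
v_1=\p_t\psi,\qquad e-E=(\sigma,-\zeta\p_2\psi,-\zeta\p_3\psi),\qquad h-H=\zeta\,v\times\mathbf n,\label{restBC}\\
D:=p+\zeta\sigma=0 .\label{restD}
\end{gather}
The entropy decouples from this problem.

\begin{lemma}\label{lemNC}
Near a transversal point, the equations \eqref{sys} and \eqref{Max} determine $\p_1(p,v,H,h,e)$ from tangential derivatives. For this one needs neither the entropy equation nor the pull-backs of $\mathrm dF_\pm=0$ and $\mathrm d{*F_-}=0$ to $\{x_1=\mathrm{const}\}$.
\end{lemma}
\begin{proof}
It suffices to show that the normal symbol is injective in the rest frame. A vector in its kernel has $v_1=H_1=E_2=E_3=0$, and so $v=0$ because $B_1\ne0$. It also satisfies $p\,\mathbf n=B_1H-(B\cdot H)\mathbf n$, whence $H=0$ and $p=0$. In the vacuum, $n\wedge F=0$ and $Fn=0$ imply $F=0$.
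\end{proof}

\subsection{Energy identity and cancellation}
Return to variable coefficients. A vector $V$ induces variations $\dot p,\dot v,\dot H,\dot S,\dot u,\dot F_\pm$, which satisfy $u\cdot\dot u=0$ and $\dot F_+u+F_+\dot u=0$. Extend $u$ from $\Sigma$ to the vacuum, independently of $x_1$. Define the energy current by
\begin{align*}
\J_+^\mu(V)&:=\tfrac12\big(w\,\dot u\cdot\dot u+\dot p^2/K+\dot S^2\big)u^\mu+\dot p\,\dot u^\mu-T[\dot F_+]^{\mu\nu}u_\nu,\\
\J_-^\mu(V)&:=-T[\dot F_-]^{\mu\nu}u_\nu .
\end{align*}
On $\Sigma$ set $\I^\mu(V):=\dot F_-^{\mu\nu}N_\nu$ and $\tilde\zeta:=\zeta/|N|$.

\begin{lemma}\label{lemE}
The quadratic form $\J^0$ is positive definite in every frame, and it has no cross terms between $(\dot p,\dot v)$ and $(\dot H,\dot S)$. Moreover,
\begin{equation}\label{div}
\p^\varphi_\mu\J^\mu(V)=V\cdot\cc\,LV+V\cdot\cc\,V,
\end{equation}
and the last term vanishes for planar states. If $(V,\psi)$ satisfies the linearization of the first two conditions in \eqref{BC}, and $D$ is the variation of $p+\zeta^2/2$, then
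\begin{equation}\label{flux1}
N_\mu(\J_+^\mu-\J^\mu_-)=D\,u^\mu Z_\mu\psi-\tilde\zeta\,\I^\mu Z_\mu\psi\qquad\text{on }\Sigma .
\end{equation}
For arbitrary $(V,\psi)$,
\begin{equation}\label{flux2}
N_\mu(\J_+^\mu-\J^\mu_-)=-\tilde\zeta\,\I^\mu Z_\mu\psi+\mathbb B'(V,Z\psi)\cdot\cc\,(V,Z\psi)\qquad\text{on }\Sigma .
\end{equation}
\end{lemma}
\begin{proof}
Since $\dot E=-\dot v\times H-v\times\dot H$, we have
\[
\J_+^0=\tfrac12\varGamma\big(w\,\dot u\cdot\dot u+\dot p^2/K+\dot S^2+|\dot v\times H|^2+|\dot H|^2-|v\times\dot H|^2\big)+\dot p\,\dot u^0 .
\]
This is positive definite because $(\dot u^0)^2\le\varGamma^2|v|^2\,\dot u\cdot\dot u$ and $K<w$. Also $\J_-^0=\varGamma\big(\frac12|\dot e|^2+\frac12|\dot h|^2-v\cdot(\dot e\times\dot h)\big)$ is positive definite.

Let $\dot\jmath^\lambda=\p_\mu\dot F^{\lambda\mu}$. Modulo multiples of $\mathrm d\dot F$ we have $\p_\mu T[\dot F]^{\mu\nu}=-\dot F^\nu{}_\lambda\dot\jmath^\lambda$. In the vacuum this gives \eqref{div}. In the plasma, the last term of $\J_+$ thus contributes $u_\nu\dot F_+^\nu{}_\lambda\dot\jmath^\lambda=-\dot u_\nu F_+^\nu{}_\lambda\dot\jmath^\lambda$ to the divergence. By the linearization of \eqref{sys}, the other terms contribute the opposite quantity, modulo the right side of \eqref{div}.

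The identity \eqref{flux1} is pointwise and covariant, so we check it in the rest frame. By \eqref{restBC} and $E\cdot v=0$,
\begin{align*}
pv_1+(E\times H-e\times h)_1&=pv_1-\big((e-E)\times h+E\times(h-H)\big)_1\\
&=pv_1+\zeta(h_3\p_2\psi-h_2\p_3\psi)-\zeta E_1v_1\\
&=D\,\p_t\psi-\zeta\,(e_1\p_t\psi-h_3\p_2\psi+h_2\p_3\psi),
\end{align*}
and $(\I^0,\I^2,\I^3)=(e_1,-h_3,h_2)$. Finally, $N_\mu(\J_+^\mu-\J^\mu_-)+\tilde\zeta\I^\mu Z_\mu\psi$ is a quadratic form that vanishes on the kernel of the surjection $\mathbb B'$. This gives \eqref{flux2}.
\end{proof}

Since $Z_\mu N_\nu$ is symmetric, every antisymmetric tensor $F$ satisfies
\begin{equation}\label{cancel}
Z_\mu(F^{\mu\nu}N_\nu)=N_\nu Z_\mu F^{\mu\nu}=N_\nu\p^\varphi_\mu F^{\mu\nu}.
\end{equation}
Maxwell's equations therefore make $\I$ divergence free on $\Sigma$ to leading order, and $\I^\mu Z_\mu\psi$ is essentially a total derivative. This is the covariant form of the cancellation in \cite[\S4.2]{STW}.

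\section{Linear instability}\label{sec4}
In this section we fix a transversal charged planar state and denote the operators in \eqref{LP} by $L_0$ and $\mathbb B_0'$.

\subsection{Absence of surface waves}
\begin{lemma}\label{lemSW}
Let $(\omega,k)\in\R^3\setminus\{0\}$. In the rest frame, let $\mathrm e^{\mathrm i(k\cdot x'-\omega t)}(\hat V(x_1),\hat\psi)$, with $\hat V\in L^2$, satisfy \eqref{rest}, Maxwell's equations, and \eqref{restBC}.
\begin{itemize}
\item[\rm(a)] If $\omega=0$, then $\hat D=-\zeta^2|k|\hat\psi$.
\item[\rm(b)] If $\omega\ne0$ and $\hat D=0$, then $\hat\psi=0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\omega=0$, then \eqref{rest} gives $B\cdot\nabla p=0$ and $B\cdot\nabla v=0$. Since $B_1\ne0$ and $\hat V\in L^2$, we get $p=0$, $v=0$, and $E=0$. The field $e$ is free of curl and divergence, so \eqref{restBC} gives $e=-\zeta\hat\psi\,\nabla\mathrm e^{|k|x_1+\mathrm ik\cdot x'}$. Hence $\hat\sigma=-\zeta|k|\hat\psi$, which proves (a).

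For (b) it suffices to show that $v=0$. We suppose otherwise and argue in three steps.

\smallskip\noindent{\it Step 1: The plasma mode}.\quad
Rotate the axes so that $k_3=0$. For $\xi=(z,|k|,0)$ put
\[
\beta:=B\cdot\xi,\qquad Q:=\xi\cdot\xi-\omega^2,\qquad a:=\xi\times B .
\]
For the exponential $\mathrm e^{\mathrm i(\xi\cdot x-\omega t)}$, eliminating $p$ and $H$ from \eqref{rest} gives
\begin{equation}\label{symb}
(Q|B|^2-w\omega^2)v+K(\xi\cdot v)\xi-Q(B\cdot v)B-(a\cdot v)a=0 .
\end{equation}
In the basis $a,\xi,B$ one finds that the determinant is $\big(\beta^2-(w+|B|^2)\omega^2\big)P(z)$, where
\[
P(z):=Q\big(K\beta^2-w\omega^2(|B|^2+K)\big)+w\omega^4(w-K).
\]
The first factor has two real roots, and at them $P=-(w-K)\omega^2|a|^2\le0$. The quartic $P$ has leading coefficient $KB_1^2>0$, so it has at least two real roots, counted with multiplicity. If $k=0$, then also $P(0)>0$, and all four roots are real. This is incompatible with $0\neq v\in L^2$, so we may assume $|k|=1$.

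There is thus exactly one root with $\Im z>0$. It is a simple root of $P$, and $\beta\notin\R$. Up to a constant factor, the amplitudes of the plasma part of the solution are
\begin{gather*}
v=\omega\xi+bB,\qquad b:=-\frac{Q\beta}{w\omega},\qquad p=w\omega^2-Q|B|^2,\\
E=\omega B\times\xi,\qquad H=(\xi\cdot\xi)B-\beta\xi .
\end{gather*}
In particular $E_1=-\omega B_3$ and $H=\big(H_1,\,-zH_1,\,(Q+\omega^2)B_3\big)$, with $H_1=B_1-B_2z\ne0$.

\smallskip\noindent{\it Step 2: The boundary conditions}.\quad
As $h_1=H_1\neq0$ on $\Sigma$, the vacuum field is nonzero. Hence $|\omega|<1$, and this field is proportional to $\mathrm e^{\kappa x_1}$ with $\kappa=\sqrt{1-\omega^2}$. Maxwell's equations give $h_2=\mathrm i\kappa h_1$ and $h_3=-\omega e_1$. By \eqref{restBC} these relations read
\[
\zeta bB_3=(z+\mathrm i\kappa)(B_1-B_2z),\qquad \omega\sigma=\zeta(\omega+bB_2)-QB_3 .
\]
Set $\mu:=\zeta B_3/(w\omega)$ and $\nu:=\zeta^2/(w\omega^2)$. Since $Q=(z+\mathrm i\kappa)(z-\mathrm i\kappa)$, the first relation becomes
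\begin{equation}\label{sw1}
\frac{B_1-B_2z}{\beta}+\mu(z-\mathrm i\kappa)=0 .
\end{equation}
The second relation and $p=-\zeta\sigma$ give
\begin{equation}\label{sw2}
w\omega^2+\zeta^2=Q\big(|B|^2+w\mu+\nu B_2\beta\big).
\end{equation}

\smallskip\noindent{\it Step 3: Contradiction}.\quad
Eliminating $Q$ between \eqref{sw2} and $P(z)=0$, we obtain
\[
K\beta^2+c\nu B_2\beta+c(|B|^2+w\mu)-w\omega^2(|B|^2+K)=0,\qquad c:=\frac{w\omega^4(w-K)}{w\omega^2+\zeta^2}\in(0,w\omega^2).
\]
This real quadratic has the non-real root $\beta$. Its constant term is therefore positive, which forces $\mu>0$, and also
\begin{equation}\label{sw3}
2K\Re\beta=-c\nu B_2 .
\end{equation}
Now substitute $z=(\beta-B_2)/B_1$ in \eqref{sw1} and take the real part:
\[
(1+\mu)B_2=\Big(\mu+\frac{B_1^2+B_2^2}{|\beta|^2}\Big)\Re\beta .
\]
Comparing signs with \eqref{sw3}, we find $B_2=\Re\beta=0$. So $z=\mathrm iy$ with $y>0$, and \eqref{sw1} reduces to $\mu y(y-\kappa)=1$. Then $Q=\kappa^2-y^2<0$, which contradicts \eqref{sw2}.
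\end{proof}

Real frequencies remain real under Lorentz transformations. Hence, in any frame, a square integrable mode of \eqref{LP} with nonzero real frequency has $\hat\psi=0$.

\subsection{Estimate of the front}
\begin{lemma}\label{lemF}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that all $V\in H^1$ and $\psi\in H^{1}(\Sigma)$ satisfy
\[
|\psi|_{1/2}\le\varepsilon\|V\|_0+C_\varepsilon\big(\|L_0V\|_{-1}+|\mathbb B_0'(V,Z\psi)|_{-1/2}+|\psi|_{-1/2}\big).
\]
\end{lemma}
\begin{proof}
We may discard the entropy. Take the Fourier transform in $(t,x')$, with dual variable $\eta$. Frequencies $|\eta|\le1$ are covered by the last term. By scaling in $x_1$ and Plancherel's theorem, it suffices to prove for $|\eta|=1$ that
\[
|\hat\psi|\le\varepsilon\|\hat V\|_{L^2}+C_\varepsilon\big(\|L_0(\eta)\hat V\|_{L^2}+|\mathbb B_0'(\hat V,\mathrm i\eta\hat\psi)|\big).
\]
If this fails, there are sequences $\eta_i\to\eta$ and $\hat V_i$, with $\hat\psi_i=1$ and $\|\hat V_i\|_{L^2}\le1/\varepsilon$, for which both residuals tend to zero. By Lemma \ref{lemNC}, $\hat V_i$ is bounded in $H^1$ on each half-line. A weak limit is a square integrable mode with $\hat\psi=1$, contrary to Lemma \ref{lemSW}.
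\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix $k\ne0$ and consider solutions of the form \eqref{mode} with $\Re\tau\ne0$. Then $u^\mu Z_\mu$ acts as multiplication by $\varGamma\tau$, and $\dot S=0$. We extend $\J$ to a Hermitian form and put $\mathcal E:=\int_\R\J^0(\hat V)\,\mathrm dx_1$.

\smallskip\noindent{\it Step 1: The problem with prescribed front}.\quad
The rest-frame frequency $\varGamma\tau$ is nonzero. So the plasma equations reduce to the second-order system with symbol \eqref{symb}, whose determinant has degree six in $z$. Their solution space has dimension six, and that of Maxwell's equations has dimension four. No exponent in $x_1$ is purely imaginary, for otherwise \eqref{div} would give $\Re\tau\,\J^0=0$.

The same holds while we deform $\mathrm dt$ through timelike covectors to the rest-frame time, and $(\Im\tau,k)$ to zero. At the end of this deformation the exponents occur in opposite pairs. Hence the decaying solutions form spaces of dimension three in the plasma and two in the vacuum. These spaces are holomorphic in $\tau$ and smooth in $k$.

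For given $\hat\psi$, \eqref{restBC} imposes five conditions, because the equation for $e_1$ defines $\sigma$ and $h_1=H_1$ follows from Faraday's law. Suppose they hold, and integrate \eqref{div} in $x_1$. By \eqref{flux1},
\[
2\Re\tau\;\mathcal E=\varGamma\Re\big(\hat D\,\overline{\tau\hat\psi}\big)-\tilde\zeta\Re\big(\hat\I^\mu\,\overline{\eta_\mu\hat\psi}\big),\qquad \eta:=(\tau-\mathrm ik\cdot v',\,0,\,\mathrm ik).
\]
Thus $\hat\psi=0$ implies $\hat V=0$, and there is a unique solution with $\hat\psi=1$. Let $D(\tau)$ be its value of $\hat D$. The modes we seek correspond exactly to the zeros of this holomorphic function.

By \eqref{cancel} we have $\hat\I^\mu\eta_\mu=0$, so $\hat\I^\mu\bar\eta_\mu=2\Re\tau\,\hat\I^0$. Therefore
\begin{equation}\label{En}
\varGamma\Re\big(\bar\tau D(\tau)\big)=2\Re\tau\,\big(\mathcal E+\tilde\zeta\Re\hat\I^0\big).
\end{equation}
Here $\I^0=\dot e_iN_i$, and Gauss's law reads $\p_1(\dot e_iN_i)+\p_2\dot e_2+\p_3\dot e_3=0$. It follows that $|\hat\I^0|^2\le C|k|\mathcal E$ on $\Sigma$. So there is $\gamma>0$, independent of $\tau$, with $2(\mathcal E+\tilde\zeta\Re\hat\I^0)\ge\mathcal E-\varGamma\gamma$.

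\smallskip\noindent{\it Step 2: A self-map of the half-plane}.\quad
Fix a sign and write $\tau=\pm s$ with $\Re s>0$. By \eqref{En},
\[
\varGamma\Re\big(\bar s(D+\gamma)\big)\ge\mathcal E\Re s>0 .
\]
Hence $G(s):=\gamma s/(D(\pm s)+\gamma)$ maps the right half-plane holomorphically into itself, and
\begin{equation}\label{EG}
\mathcal E\le\varGamma\gamma\,\frac{|s|^2}{|G(s)|^2}\,\frac{\Re G(s)}{\Re s}.
\end{equation}
The zeros of $D$ are the fixed points of $G$. By the Schwarz lemma and the Denjoy--Wolff and Julia--Carath\'eodory theorems \cite[Chapters 4--5]{Sh}, every such self-map satisfies one of the following:
\begin{itemize}
\item[(A)] $G$ has exactly one fixed point, and $G'\ne1$ there;
\item[(B)] $\Re G(s)\ge\Re s$ for all $s$;
\item[(C)] $G(s_0+\varrho)=s_0+\alpha\varrho+o(\varrho)$ as $\varrho\downarrow0$, for some $s_0\in\mathrm i\R$ and $\alpha\in(0,1]$.
\end{itemize}

\smallskip\noindent{\it Step 3: Exclusion of {\rm(B)} and {\rm(C)}}.\quad
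In case (B), \eqref{EG} gives $\mathcal E\le\varGamma\gamma$ for real $s$. By Lemma \ref{lemNC}, $|\hat V(0)|^2\le2\|\hat V\|_{L^2}\|\p_1\hat V\|_{L^2}\le C(1+s)$. But $|\dot u\cdot N|=\varGamma s$ on $\Sigma$, which is a contradiction as $s\to\infty$.

In case (C), \eqref{EG} shows that $\mathcal E$ stays bounded along $s=s_0+\varrho$. So $\hat V$ is bounded in $H^1$ on each half-line. A weak limit is a square integrable solution with real frequency and $\hat\psi=1$, satisfying \eqref{restBC}. Recall that $D=\gamma(s/G-1)$. If $s_0\ne0$, the limit has $\omega\ne0$ and $\hat D=0$, contrary to Lemma \ref{lemSW}(b). If $s_0=0$, it has $\omega=0$ and $\hat D=\gamma(1/\alpha-1)\ge0$, contrary to Lemma \ref{lemSW}(a).

Thus (A) holds, and $D$ has exactly one zero in each half-plane, which is simple. Smoothness in $k$ follows from the implicit function theorem, and homogeneity from scaling. \qed

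\section{Nonlinear nonexistence}\label{sec5}
Let $\mathcal U_M$, $M\in\mathbb N$, be an increasing exhaustion of $\mathcal U$ by compact sets. An \emph{$M$-solution at $x_*$} is a solution of \eqref{NP} in $\{0\le t\le1/M,\ |x-x_*|\le1/M\}$ such that
\[
\|(W,\varphi)\|_{W^{10,\infty}}\le M,\qquad |v|\le1-1/M,\qquad (p,S)\in\mathcal U_M .
\]
Every local solution is an $M$-solution for large $M$. The main work is to prove the following.

\begin{proposition}\label{propN}
Let the origin be a charged point for $(W_0,\varphi_0)\in\mathcal D$, and let $m\ge12$. There is $\phi\in C_c^\infty(\{x_1>0\})$, with only pressure and velocity components, such that for every $M$ the data
\begin{equation}\label{data}
(W_0^\lambda,\varphi_0),\qquad W_0^\lambda(x):=W_0(x)+\lambda^{3/2-m}\phi(\lambda x),
\end{equation}
have no $M$-solution at the origin when $\lambda$ is large.
\end{proposition}

The data \eqref{data} are compatible for large $\lambda$, since the perturbation vanishes near $\Sigma$ and does not change $H$. The function $\phi$ will be chosen in \S\ref{secT}. Until then it is arbitrary, and we suppose that $M$-solutions exist for an unbounded set of $\lambda$. They all have the same value of $(W,Z\varphi)$ at the origin, which defines $L_0$ and $\mathbb B_0'$. They satisfy \eqref{BC} in a neighborhood of the origin that is independent of $\lambda$.

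\subsection{Approximate solutions}\label{secA}
By Borel's lemma there are smooth $(W^a,\varphi^a)$, defined near the origin of $\R^4$, with the time derivatives at $t=0$ determined by $(W_0,\varphi_0)$. The divergence constraints propagate, so $\mathbb L(W^a,\varphi^a)$ is flat at $t=0$. By compatibility and the proof of Lemma \ref{lemBC}, $\mathbb B(W^a,Z\varphi^a)$ is flat too. Adding flat corrections to $v_1$, $F_-$, and $p$, we arrange that \eqref{BC} holds exactly. This construction needs only transversality.

We do the same for \eqref{data}. The equations are invariant under the scaling $(t,x)\mapsto(\lambda t,\lambda x)$. In the scaled variables, each time derivative at $t=0$ changes by $\lambda^{3/2-m}$ times a function that is bounded in $C^\infty$ and supported in $\operatorname{supp}\phi$. Borel's construction, with cut-offs independent of $\lambda$, thus gives the approximate solution
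\begin{equation}\label{past}
\big(W^a+\lambda^{3/2-m}\,\Xi^\lambda(\lambda t,\lambda x),\ \varphi^a\big).
\end{equation}
Here $\Xi^\lambda$ is bounded in $C^\infty$ and supported in a fixed compact subset of $\{x_1>0\}$.

Extend the $M$-solution to $t<0$ by \eqref{past}, and call the result $(W,\varphi)$. It is bounded in $W^{10,\infty}$ and satisfies
\[
\mathbb L(W,\varphi)=f,\qquad \mathbb B(W,Z\varphi)=0
\]
near the origin, where $f$ is smooth and vanishes for $t\ge0$. The perturbation in \eqref{past} occupies a set of volume $O(\lambda^{-4})$. Its derivatives of order $j\le m$ are $O(\lambda^{3/2})$, and its contribution to $Z^jf$ is $O(\lambda^{5/2})$. Hence, uniformly in $\lambda$,
\begin{equation}\label{pastb}
\|W\|_{H^j(t<0)}+\|f\|_{H^{j-1}}+\int_{t<0}|Z^jf|\,(1+|Z^jW|)\le C\qquad\text{for }j\le m .
\end{equation}
The vacuum part of $f$ does not depend on $\lambda$.

\subsection{Propagation of regularity}
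\begin{proposition}\label{propR}
For each $j\ge10$ there is a neighborhood of the origin, independent of $\lambda$, in which $W\in H^j$ and $\varphi\in H^{j+1/2}$. For $j\le m$ the corresponding norms are bounded uniformly in $\lambda$.
\end{proposition}
\begin{proof}
We use induction, starting from the trivial case $j=9$. Assume the assertion for $j-1$. We shall introduce small parameters $\varepsilon$, $r$, $\delta$. Constants $C$ are independent of these and of $\lambda$. We write $O(1)$ for quantities bounded independently of $\delta$, and also of $\lambda$ if $j\le m$. They may depend on $\varepsilon$, $r$, and the norms at level $j-1$.

\smallskip\noindent{\it Step 1: Normal derivatives}.\quad
For $t\geq0$, the equations for $H$, $\rho$, and $S$ imply that Ertel's quantity $\varsigma:=H_i\p_i^\varphi S/(\rho\varGamma)$ is constant along particle paths. Its initial value and the velocity are $O(1)$ in $H^{j-1}$. By the Sobolev theory of transport equations, applied in the original coordinates, $\varsigma$ is $O(1)$ in $H^{j-1}$ near the origin for $t\ge0$. For $t\le0$ this follows from \eqref{pastb}, and the traces at $t=0$ match.

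Since $H_iN_i\ne0$, we can express $\p_1S$ through $ZS$ and $\varsigma$. With Lemma \ref{lemNC} this gives
\begin{equation}\label{normal}
\p_1W=\mathcal G_1(W,Z\varphi)\,ZW+\mathcal G_2(W,Z\varphi)\,(f,\varsigma)
\end{equation}
for smooth matrices $\mathcal G_1,\mathcal G_2$, where $(f,\varsigma)$ is $O(1)$ in $H^{j-1}$.

\smallskip\noindent{\it Step 2: The differentiated problem}.\quad
For $|\alpha|=j$, introduce the good unknown of {\sc Alinhac} \cite{A89}:
\[
\psi:=Z^\alpha\varphi,\qquad V:=Z^\alpha W-\psi\,\p_1W .
\]
Apply $Z^{j-1}$ to \eqref{normal}. Apply $Z^\alpha$ to the interior equations, to the boundary conditions, and to \eqref{cancel} with $F=F_-$. In the sense of distributions we obtain
\begin{alignat}{2}
\p_1Z^{j-1}W&=\cc Z^jW+\cc Z^j\varphi+O(1)&&\text{in }L^2,\label{d1}\\
LV&=\cc Z^jW+\cc Z^j\varphi+Z^\alpha f+O(1)\qquad&&\text{in }L^2,\label{d2}\\
\mathbb B'(V,Z\psi)&=\cc Z^{j-1}W+\cc Z^j\varphi+O(1)&&\text{in }H^{1/2}(\Sigma),\label{d3}\\
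Z_\mu\I^\mu(V)&=\cc Z^jW+\cc Z^{j+1}\varphi+O(1)&&\text{in }H^{-1/2}(\Sigma).\label{d4}
\end{alignat}
In \eqref{d2} the good unknown has removed $Z^{j+1}\varphi$, and \eqref{d1} has removed $Z^{j-1}\p_1W$. In each product counted as $O(1)$, the factor of highest order is bounded in the stated space by the induction hypothesis and the trace theorem. The other factors are bounded, and Lipschitz on $\Sigma$, by Sobolev's embedding, since $j\geq10$. The coefficients $\cc$ are bounded in $C^5$ by a constant $C$.

\smallskip\noindent{\it Step 3: Localization and regularization}.\quad
Let $\chi_-$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put
\[
\varpi:=r^2-t-|x|^2,\qquad \chi:=\chi_-(t/r^2)\,\varpi_+^6,\qquad R:=(1-\delta^2\Delta)^{-1},\qquad\Delta:=\p_t^2+\p_2^2+\p_3^2 .
\]
On $\operatorname{supp}\chi$ we have $|(t,x)|\le Cr$ and $0\le\varpi\le3r^2$. We extend all functions globally by fixed cut-offs. The resulting errors in the equations lie away from $\operatorname{supp}\chi$. They contribute $O(1)$, because the kernel of $R$ is smooth off the diagonal, uniformly in $\delta$. Define
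\[
V_\delta:=RV,\qquad \psi_\delta:=R\psi,\qquad \X:=\|\chi RZ^jW\|_0+|\chi RZ^j\varphi|_{1/2}.
\]
Since $R$ gains two tangential derivatives, $\X$ is finite, $\chi V_\delta\in H^1$, and $\chi\psi_\delta\in H^{3/2}$.

We have $[R,\cc]=\mathcal KR$ with $\mathcal K:=\delta^2R[\Delta,\cc]$. The operator $\delta^2R$ has order $-2$ uniformly in $\delta$. So $\mathcal K$ has order $-1$ and $[\chi,\mathcal K]$ has order $-2$, uniformly in $\delta$. Hence, for $|s|\le1$,
\begin{equation}\label{comm}
\|\chi[R,\cc]G\|_s\le C\|\chi RG\|_{s-1}+C_r\|G\|_{s-2}.
\end{equation}
We also use the sharp product estimate
\begin{equation}\label{prod}
\|\cc\chi G\|_s\le C\sup\nolimits_{|(t,x)|\le Cr}|\cc|\;\|\chi G\|_s+C_r\|\chi G\|_{s-1},
\end{equation}
which follows by commuting with $(1-\Delta)^{s/2}$ and holds also for the polynomial $\varpi$ in place of $\cc$. Both estimates hold on $\Sigma$ as well.

Apply $R$ to \eqref{d1}--\eqref{d4}. Using \eqref{comm} and the trace inequality $|G|_s^2\le2\|G\|_{s+1/2}\|\p_1G\|_{s-1/2}$, we find
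\begin{gather}
\|\chi V_\delta\|_0+\|\chi\p V_\delta\|_{-1}+|\chi V_\delta|_{-1/2}+|\chi Z\psi_\delta|_{-1/2}\le C\X+O(1),\label{r1}\\
\|\chi(LV_\delta-RZ^\alpha f)\|_0+|\chi\mathbb B'(V_\delta,Z\psi_\delta)|_{1/2}+|\chi Z_\mu\I^\mu(V_\delta)|_{-1/2}\le C\X+O(1),\label{r2}\\
\X\le C\sum_{|\alpha|=j}\big(\|\chi V_\delta\|_0+|\chi\psi_\delta|_{1/2}\big)+O(1).\label{r3}
\end{gather}
With one tangential derivative less, the quantities in \eqref{r1} and \eqref{r2} are $O(1)$, with or without the factor $\chi$. So is $\|RZ^\alpha f\|_{-1}$.

\smallskip\noindent{\it Step 4: The front}.\quad
Apply Lemma \ref{lemF} to $(\chi V_\delta,\chi\psi_\delta)$, writing
\[
L_0(\chi V_\delta)=\chi LV_\delta+[L_0,\chi]V_\delta+\chi(L_0-L)V_\delta .
\]
The first two terms are $O(1)$ in the norm $\|\cdot\|_{-1}$. The coefficients of $L_0-L$ vanish at the origin, so by \eqref{prod} and \eqref{r1} the third is at most $Cr\X+O(1)$. The boundary operator is treated in the same way. Thus
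\begin{equation}\label{front}
|\chi\psi_\delta|_{1/2}\le(C\varepsilon+C_\varepsilon r)\X+O(1).
\end{equation}

\smallskip\noindent{\it Step 5: The energy}.\quad
Multiply \eqref{div}, for $V_\delta$, by $\varpi\chi^2$ and integrate by parts. Terms containing $\chi_-'$ are supported in $t\le-r^2$, where the solution is given by \eqref{past}, and they are $O(1)$. Otherwise $\p(\varpi\chi^2)=13\chi^2\p\varpi$, and $-\p^\varphi_\mu\varpi\,\J^\mu\ge\frac12\J^0$ for small $r$. Hence
\[
C^{-1}\|\chi V_\delta\|_0^2\le\int\varpi\chi^2\,V_\delta\cdot(\cc LV_\delta+\cc V_\delta)+\int_\Sigma\varpi\chi^2N_\mu(\J^\mu_+-\J^\mu_-)+O(1).
\]

Consider first the part $RZ^\alpha f$ of $LV_\delta$. As $\delta\to0$, $V_\delta\to V$ in the norm $\|\cdot\|_{-1}$ and $RZ^\alpha f\to Z^\alpha f$ in $\|\cdot\|_1$. The contribution of this part therefore tends to $\int_{t<0}\varpi\chi^2V\cdot\cc Z^\alpha f$, which is $O(1)$ by \eqref{pastb}. We take $\delta$ so small, depending on $\lambda$, that the contribution itself is $O(1)$.

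On $\Sigma$ we use \eqref{flux2}. By \eqref{prod}--\eqref{r2}, the term containing $\mathbb B'$ and the remaining volume terms are at most $Cr^2\X^2+O(1)(\X+1)$. The last term is
\[
-\int_\Sigma\varpi\chi^2\tilde\zeta\,\I^\mu Z_\mu\psi_\delta=\int_\Sigma\psi_\delta\,Z_\mu\big(\varpi\chi^2\tilde\zeta\,\I^\mu(V_\delta)\big)\le C|\chi\psi_\delta|_{1/2}\big(\X+O(1)\big)+O(1),
\]
again by \eqref{r1} and \eqref{r2}. Combining these bounds with \eqref{r3} and \eqref{front} gives
\[
\X^2\le(C\varepsilon+C_\varepsilon r+Cr^2)\X^2+O(1)(\X+1).
\]
Choose $\varepsilon$ and then $r$ small, independently of $\lambda$. Then $\X=O(1)$. Letting $\delta\to0$, we bound $Z^jW$ in $L^2$ and $\varphi$ in $H^{j+1/2}$ near the origin. Applying $\p_1^iZ^{j-1-i}$ to \eqref{normal} for $i=0,\dots,j-1$ bounds the remaining derivatives of order $j$.
\end{proof}

\subsection{Testing with decaying modes}\label{secT}
We now prove Proposition \ref{propN}.

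\smallskip\noindent{\it Step 1: Choice of $\phi$}.\quad
Take $a\in C_c^\infty(\R^2)$, not identically zero and supported in $\{k_2>0\}$. Using the decaying modes of Theorem \ref{thm1} for the state at the origin, set
\[
(\Theta,\theta):=\Re\int a(k)\,\mathrm e^{\tau_-(k)t+\mathrm ik\cdot(x'-v't)}\big(\hat V(k,x_1),1\big)\,\mathrm dk .
\]
This pair solves $L_0\Theta=0$ and $\mathbb B_0'(\Theta,Z\theta)=0$. For $t\ge0$ it decreases rapidly in all variables, with all its derivatives.

Let $Y$ be the pressure and velocity part of $\p_2^m\Theta|_{t=0}$. It is not zero, since each mode has $\dot u\cdot N=\varGamma\tau_-\ne0$ on $\Sigma$. Choose $0\le\chi_1\in C_c^\infty(\{x_1>0\})$ with $\chi_1Y\not\equiv0$, and put $\phi:=(-1)^m\chi_1Y$. Write $\J^\mu(\cdot,\cdot)$ for the polarization of $\J^\mu$, and $\J^\mu_0$ for its value with coefficients frozen at the origin. By Lemma \ref{lemE},
\begin{equation}\label{pos}
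\int\J^0_0\big(\p_2^m\phi,\Theta|_{t=0}\big)\,\mathrm dx=\int\chi_1\,\J_0^0(Y,Y)\,\mathrm dx>0 .
\end{equation}

\smallskip\noindent{\it Step 2: Bounds}.\quad
By Proposition \ref{propR}, in a fixed neighborhood of the origin the solutions are of class $C^{m+2}$ and bounded in $H^m\times H^{m+1/2}$. Let $(V,\psi)$ be the good unknown for $Z^\alpha=\p_2^m$. Denote by $[\cdot]_s$ the norm of $L^2(\{t>0\};H^s(\R^2_{x'}))$ on $\Sigma$, and define
\begin{align*}
\mathcal N(V,\psi):={}&\|(V,LV)\|_{L^2(t>0)}+\big[\big(\psi,\mathbb B'(V,Z\psi)\big)\big]_{1/2}\\
&+\big[\big(V,Z\psi,Z_\mu\I^\mu(V)\big)\big]_{-1/2},
\end{align*}
with norms taken locally near the origin. Then $\mathcal N(V,\psi)\le C$ by \eqref{d2}--\eqref{d4}. For the last norm, note that each top-order term has the form $\cc\,\p_2G$ with $G$ bounded in $H^{1/2}(\Sigma)$.

Let $\chi_0$ be a fixed cut-off, supported in this neighborhood and equal to one near the origin. Put
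\[
\Theta_\lambda:=\lambda^{3/2}\chi_0\,\Theta(\lambda t,\lambda x),\qquad\theta_\lambda:=\lambda^{1/2}\chi_0\,\theta(\lambda t,\lambda x').
\]
The coefficients differ from the frozen ones by $O(|(t,x)|)$. Therefore
\[
\Theta_\lambda,\quad L\Theta_\lambda,\quad Z\theta_\lambda,\quad Z_\mu\I^\mu(\Theta_\lambda),\quad \lambda\theta_\lambda,\quad \lambda\mathbb B'(\Theta_\lambda,Z\theta_\lambda),\quad Z\mathbb B'(\Theta_\lambda,Z\theta_\lambda)
\]
are all bounded pointwise by $C\lambda^{3/2}(1+\lambda|(t,x)|)^{-5}$. Interpolation and the embedding $L^{4/3}(\R^2)\subset H^{-1/2}(\R^2)$ give $\mathcal N(\Theta_\lambda,\theta_\lambda)\le C\lambda^{-1/2}$.

\smallskip\noindent{\it Step 3: Contradiction}.\quad
Polarize \eqref{div} and \eqref{flux2}, evaluate them on $(V,\psi)$ and $(\Theta_\lambda,\theta_\lambda)$, and integrate over $t>0$. Integrating the terms $\tilde\zeta\,\I^\mu(V)Z_\mu\theta_\lambda$ and $\tilde\zeta\,\I^\mu(\Theta_\lambda)Z_\mu\psi$ by parts on $\Sigma$, we obtain
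\[
\Big|\int_{t=0}\J^0(V,\Theta_\lambda)\,\mathrm dx\Big|\le C\,\mathcal N(V,\psi)\,\mathcal N(\Theta_\lambda,\theta_\lambda)+C\int_{\Sigma\cap\{t=0\}}\big(|V||\theta_\lambda|+|\Theta_\lambda||\psi|\big)\,\mathrm dx' .
\]
On $\Sigma\cap\{t=0\}$ the functions $V$ and $\psi$ do not depend on $\lambda$. So the right side is $O(\lambda^{-1/2})$. On the other hand, $V|_{t=0}$ differs from $\lambda^{3/2}(\p_2^m\phi)(\lambda x)$ by a uniformly bounded function. The integral on the left therefore converges to the positive number \eqref{pos} as $\lambda\to\infty$. This contradiction proves Proposition \ref{propN}. \qed

\subsection{Proof of Theorem \ref{thm2}}
For $x_*\in\Sigma\cap\{t=0\}$, let $\mathcal D(x_*)$ be the open set of data for which $x_*$ is transversal. Let $\mathcal S_M(x_*)\subset\mathcal D(x_*)$ consist of those data that have an $M$-solution at $x_*$. By the Arzel\`a--Ascoli theorem, $\mathcal S_M(x_*)$ is closed in $\mathcal D(x_*)$.

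Suppose it has nonempty interior, and translate $x_*$ to the origin. By Lemma \ref{lemC} below, the interior contains data for which the origin is charged. The perturbations in \eqref{data} have shrinking supports and tend to zero in $C^{m-2}$. A neighborhood in $\mathcal D$ restricts only finitely many derivatives. So if $m$ is large enough, the data \eqref{data} lie in $\mathcal S_M(x_*)$ for all large $\lambda$. This contradicts Proposition \ref{propN}. Hence $\mathcal S_M(x_*)$ is nowhere dense in $\mathcal D$.

Let $\mathcal G$ be the complement of the union of the sets $\mathcal S_M(x_*)$ over $M\in\mathbb N$ and rational $x_*$. It is residual. A local solution at a transversal point is also a local solution at nearby rational points, and these are transversal. This proves (i).

For (ii), the data that agree with the given ones outside $\mathcal O$ form a closed subset of $\mathcal D$, which is again a Baire space. Both perturbations used above can be supported in $\mathcal O$. So each $\mathcal S_M(x_*)$ is nowhere dense in this subset, and (ii) follows. \qed

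\appendix
\section{Density of charged data}\label{appA}

\begin{lemma}\label{lemC}
Let the origin be transversal for $(W_0,\varphi_0)\in\mathcal D$, and let $\mathcal O$ be a neighborhood of the origin. Then $(W_0,\varphi_0)$ is a limit of data in $\mathcal D$ that coincide with it outside $\mathcal O$ and for which the origin is charged.
\end{lemma}
\begin{proof}
We may assume that $\zeta(0)=0$. Take $(W^a,\varphi^a)$ from \S\ref{secA}, and let $\iota^*$ denote the pull-back to $\Sigma$.

\smallskip\noindent{\it Step 1: New boundary values}.\quad
Given the front and $u$, the conditions \eqref{BC} determine $F_\pm$ and $p$ on $\Sigma$ from the two-forms $\iota^*F_-$ and $\iota^*{*F_-}$. The first must be annihilated by $u$, and the second is arbitrary. Up to sign, $\zeta$ is the value of $\iota^*{*F_-}$ on an orthonormal basis of the plane orthogonal to $u$ and $n$.

Keep $\varphi^a$, $u|_\Sigma$, and $\iota^*F_-$, and add $\varepsilon\,\mathrm db$ to $\iota^*{*F_-}$. Here $b$ is a smooth one-form on $\Sigma$, supported near the origin, with $\mathrm db(0)$ nonzero on that plane. For small $\varepsilon\ne0$ we obtain boundary values that satisfy \eqref{BC} with $\zeta(0)\ne0$.

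\smallskip\noindent{\it Step 2: A formal solution}.\quad
We extend these values to a formal power series in $(t,x_1)$ with coefficients smooth in $x'$. The equations retained in Lemma \ref{lemNC} are seven independent equations for $(p,v,H)$ and six for $(h,e)$. They form a square system that can be solved for the normal derivatives. Since $u\cdot N=0$ on $\Sigma$, the entropy equation differentiated $i$ times in $x_1$ is a transport equation along $\Sigma$ for $\p_1^iS$. We solve it with the old initial values. This determines all the $\p_1^iW|_\Sigma$ recursively.

The three omitted equations hold at $x_1=0$, because the pulled-back forms are closed to infinite order at $t=0$. By $\mathrm d^2=0$ their left sides are independent of $x_1$, so they hold identically. For $\varepsilon=0$ the recursion returns the series of $W^a$. The change in each coefficient is $O(\varepsilon)$ in $C^\infty$ and is supported in the projection of $\operatorname{supp}b$ to the $x'$-plane.

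\smallskip\noindent{\it Step 3: New data}.\quad
The fields $H$, $h$, $e$ at $t=0$ correspond to the pull-backs of $F_+$, $F_-$, $*F_-$ to $\{t=0\}$. Their changes are formally closed two-forms whose pull-backs to $\{x_1=0\}$ are $0$, $0$, and $\varepsilon\,\mathrm db$. Integration in $x_1$ gives formal primitives with the same support in $x'$. Apply Borel's lemma, with cut-offs independent of $\varepsilon$ and supported in $\mathcal O$, to these primitives and to the changes in $p$ and $v$.

The resulting data satisfy the divergence constraints exactly and converge to $(W_0,\varphi_0)$ as $\varepsilon\to0$. Along $\Sigma$ they have the Taylor series of the formal solution, so they are compatible.
\end{proof}

\end{document}
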